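\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\gr}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[A short proof of the Yano-Obata conjecture]{A short proof of the Yano-Obata conjecture in arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A vector field on a K\"ahler manifold is c-projective if its flow preserves the class of $J$-planar curves. Bolsinov, Matveev and Rosemann proved that, in any signature, the only closed connected K\"ahler manifold of complex dimension $n\ge2$ with a non-affine c-projective vector field is $\C P^n$ with a multiple of the Fubini-Study metric. We give a short self-contained proof. Local normal forms are replaced by linear algebra at the maximum and the minimum of one function. The positive definite case, the case of degree of mobility at least three and Tanno's theorem are not assumed.
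\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions and statement of the result}

Consider a K\"ahler manifold $(M,g,J)$ of real dimension $2n\ge4$ with Levi-Civita connection $\nabla$. The metric may be indefinite, and all objects are smooth. A regular curve $\gamma$ is \emph{$J$-planar} if $\nabla_{\dot\gamma}\dot\gamma$ lies everywhere in the span of $\dot\gamma$ and $J\dot\gamma$. Two K\"ahler metrics with the same $J$-planar curves are \emph{c-projectively equivalent}; this notion goes back to Otsuki and Tashiro \cite{OT}. A vector field is \emph{c-projective} if its flow preserves the class of $J$-planar curves, and \emph{affine} if its flow preserves $\nabla$.

The purpose of this paper is a new proof of \cite[Theorem 1.1]{BMR}.

\begin{thm}[Yano-Obata conjecture]\label{thm:main}
If a closed connected K\"ahler manifold $(M,g,J)$ of any signature and of real dimension $2n\ge4$ carries a non-affine c-projective vector field, then it is holomorphically isometric to $\C P^n$ with a non-zero constant multiple of the Fubini-Study metric.
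\end{thm}

The existing proof is spread over several papers and is divided according to the \emph{degree of mobility}, the dimension of the solution space of equation \eqref{eq:main} below. Degree at least three was treated by Fedorova, Kiosak, Matveev and Rosemann \cite{FKMR}, who reduced it to a theorem of Tanno \cite{Tanno}. Degree two was settled for definite metrics in \cite{MR} (see \cite{CEMN,MN} for complete definite metrics), in real dimension four in \cite{BMMR}, and in general by Bolsinov, Matveev and Rosemann \cite{BMR}. They first derive normal forms for c-projectively equivalent metrics from those for projectively equivalent ones \cite{BM}, and integrate the equations of the vector field in these coordinates. They then exclude the unwanted cases by studying eigenvalues of the curvature operator and volumes of level sets, and conclude by applying \cite{FKMR} and \cite{MR}.

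None of these results is used here. Besides the standard curvature identities, we need four classical facts.
\begin{enumerate}
\item[(F1)] In holomorphic coordinates, the Christoffel symbols of c-projectively equivalent K\"ahler metrics on $(M,J)$ satisfy $\hat\Gamma^i_{jk}=\Gamma^i_{jk}+\delta^i_j\psi_k+\delta^i_k\psi_j$ for some functions $\psi_k$, see \cite{OT,CEMN}.
\item[(F2)] On a connected manifold, a Killing vector field is determined by its $1$-jet at one point.
\item[(F3)] On a connected complex manifold, the set where a non-trivial holomorphic vector field does not vanish is dense and connected.
\item[(F4)] A closed connected positive definite K\"ahler manifold of constant positive holomorphic sectional curvature is $\C P^n$ with a multiple of the Fubini-Study metric. (It is simply connected by Synge's theorem, so \cite[Chapter IX, \S7]{KN} applies.)
\end{enumerate}
The other two results of \cite{BMR}, the normal forms themselves and the Lorentzian projective Lichnerowicz conjecture, are not considered in this paper.

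\subsection{Main idea}\label{sec:idea}

A c-projective vector field $v$ produces a solution $A$ of \eqref{eq:main}. In the case that occupies \cite{BMR}, one can arrange that $\Lie_vA=A(\Id-A)$. For indefinite $g$, the difficulty is that the selfadjoint endomorphism $A$ might have complex eigenvalues, Jordan blocks, or several non-constant eigenvalues which collide.

However, $A$ is also selfadjoint with respect to the hessian of $\tr A$, and \emph{at an extremum this hessian is semidefinite, whatever the signature of $g$}. The coefficients of the characteristic polynomial of $A$ are hamiltonians of Killing vector fields, so information about their $2$-jets at one point spreads to all of $M$. Comparing the maximum with the minimum, we find at once that $A$ has a single non-constant eigenvalue $\rho$, with values in $[0,1]$. The elementary inequality $|\dd\rho|^2\le C\rho(1-\rho)$ then determines the length of $\gr\rho$, and this is enough to recognise $\C P^n$.

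These two steps (Lemmas \ref{lem:divides} and \ref{lem:length}) are, to our knowledge, new. The rest shortens arguments that exist in some form. The evolution equations along $v$ are those of \cite{MR,BMR}, and (F2) is used to detect constant eigenvalues in \cite[Lemma 2.2]{BMR}, there at generic points. Reading off the signature from a hessian at its extrema is an idea of \cite{FKMR,FR}, and Section \ref{sec:three} follows the plan of \cite{FKMR}. Further sources are named where they are used.

\subsection{Structure of the paper}

Section \ref{sec:eq} contains the local identities. In Section \ref{sec:special} we define special solutions of \eqref{eq:main} and show that they characterise $\C P^n$. Section \ref{sec:proof} attaches to $v$ two solutions $A,A'$ and finds a special solution when $\Id,A,A'$ are linearly dependent. Section \ref{sec:three} does the same when they are independent. Throughout, $M$ is closed and connected and $n\ge2$.

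\section{The main equation and its Killing potentials}\label{sec:eq}

We work on $T=T^{1,0}M$ with the hermitian form $\ip XY=g(X,\bar Y)$. The letters $X,Y,V,W$ denote vectors in $T$. Traces, determinants and dimensions of subspaces of $T$ are complex, and a scalar also stands for that multiple of $\Id$. We put $Y^\flat=\ip\cdot Y$, so that $(X\otimes Y^\flat)W=\ip WYX$. For a real function $f$ we define $\gr f\in T$ by $X(f)=\ip X{\gr f}$.

The curvature satisfies $R(X,Y)=0$ and $R(X,\bar Y)^*=R(Y,\bar X)$. By the Bianchi identities, $R(X,\bar Y)W$ is symmetric in $X,W$, and $(\nabla_VR)(X,\bar Y)W$ is symmetric in $V,X,W$. Setting $R(X\otimes Y^\flat)=R(X,\bar Y)$, we also regard $R$ as an operator on $\End T$. It is symmetric for the bilinear form $\tr(EE')$.

By a \emph{solution} we mean a field $A$ of hermitian endomorphisms of $T$ such that, for some section $\Lambda$ of $T$ and all $X$,
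\begin{equation}\label{eq:main}
\nabla_XA=X\otimes\Lambda^\flat,\qquad\text{or equivalently}\qquad\nabla_{\bar X}A=\Lambda\otimes X^\flat .
\end{equation}
This is the equation of Domashev and Mike\v s \cite{DM} in complex notation. Its trace shows that $\Lambda=\gr\lambda$, where $\lambda=\tr A$. The solutions form a real vector space containing $\Id$. Given a solution, we write
\[
HX=\nabla_X\Lambda,\qquad\chi(s)=\det(s-A),
\]
and $\chi_x$ for the polynomial $\chi$ at a point $x$. The endomorphism $H$ is hermitian, since $\ip{HX}Y=\nabla^2\lambda(X,\bar Y)$, and $\chi$ has real coefficients.

A real function $f$ is a \emph{Killing potential} if $\gr f$ is holomorphic, that is, $\nabla_{\bar X}\gr f=0$ for all $X$. The imaginary part of $\gr f$ is then a Killing vector field. By (F2), \emph{a Killing potential whose $2$-jet vanishes at one point is zero}.

The next lemma is known, compare \cite{ACG,CEMN,BMR}. We include the proof.

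\begin{lem}\label{lem:basic}
Every solution $A$ has the following properties.
\begin{enumerate}
\item $\Lambda$ is holomorphic.
\item $[R(E),A]=[H,E]$ for all $E\in\End T$, and $[H,A]=0$.
\item $(\nabla_XH)W=(\nabla_WH)X$ and $\nabla_{\bar Y}H=-R(\Lambda,\bar Y)$.
\item The coefficients of $\chi$ are Killing potentials, and $\gr\chi(s)=-\chi(s)(s-A)^{-1}\Lambda$ for large real $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $R(W,X)=0$, the expression $\nabla^2_{W,X}A=X\otimes(\nabla_{\bar W}\Lambda)^\flat$ is symmetric in $X,W$. Taking $X$ independent of $W$ gives $\nabla_{\bar W}\Lambda=0$.

(2) For $E=X\otimes Y^\flat$ we have $\nabla^2_{X,\bar Y}A=HE$ and $\nabla^2_{\bar Y,X}A=EH$, so the first formula is the Ricci identity. Multiplying it by $A$ and taking the trace gives $0=\tr(E[A,H])$ for all $E$.

(3) In view of (1), these are the Ricci identities for $\Lambda$.

(4) Let $s$ be so large that $s-A$ is invertible on $M$, and put $\eta=(s-A)^{-1}\Lambda$. By \eqref{eq:main} and (1),
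\[
X(\chi(s))=-\chi(s)\ip X\eta,\qquad\nabla_{\bar X}\eta=\ip\eta X\eta .
\]
Hence $\gr\chi(s)=-\chi(s)\eta$ and $\nabla_{\bar X}(\chi(s)\eta)=0$. So $\chi(s)$ is a Killing potential for all large $s$, and therefore so is each coefficient.
\end{proof}

\section{Special solutions and the Fubini-Study metric}\label{sec:special}

We call a solution $A$ \emph{special} if $\Lambda=\gr\rho$ for a non-constant function $\rho$ such that
\begin{equation}\label{eq:special}
A\Lambda=\rho\Lambda,\qquad\ip\Lambda\Lambda=\rho(1-\rho),
\end{equation}
and, wherever $0<\rho<1$, all eigenvalues of $A|_{\Lambda^\perp}$ belong to $\{0,1\}$. Jordan blocks are allowed. Note that $1-A$ is then special too, with the function $1-\rho$.

\begin{prop}\label{prop:special}
If $g$ admits a special solution, then $g$ is positive definite and $(M,g,J)$ is $\C P^n$ with a multiple of the Fubini-Study metric.
\end{prop}

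\begin{proof}
By \eqref{eq:special}, the minimum of $\rho$ is $0$ and its maximum is $1$. Thus $U=\{0<\rho<1\}$ equals $\{\Lambda\ne0\}$, which is dense and connected by (F3). Over $U$ we have an orthogonal splitting
\[
T=\C\Lambda\oplus T_0\oplus T_1
\]
into the generalised eigenspaces of $A$ for $\rho$, $0$ and $1$. Each summand is a non-degenerate subbundle, possibly zero, and so has constant signature. Differentiating \eqref{eq:special} gives $H\Lambda=(1-2\rho)\Lambda$ and $\rho(1-\rho)X+AHX=\rho HX$ for $X\perp\Lambda$. Hence on $U$
\begin{equation}\label{eq:H}
H\Lambda=(1-2\rho)\Lambda,\qquad H|_{\Lambda^\perp}=\rho(1-\rho)\,(\rho-A|_{\Lambda^\perp})^{-1}.
\end{equation}

\emph{The metric is positive definite.} Choose points $x_k\in U$ tending to a point $p$ with $\rho(p)=0$, such that the subspaces $S_k=(\C\Lambda\oplus T_0)_{x_k}$ converge to a subspace $S$ of the fibre at $p$. By \eqref{eq:H}, $H$ preserves $S_k$, with eigenvalues among $1-2\rho(x_k)$ and $1-\rho(x_k)$. So $H$ preserves $S$, and $1$ is the only eigenvalue of $H|_S$. As $p$ is a minimum, the form $h=\ip{H\cdot}\cdot$ is positive semidefinite at $p$. Its null space $\ker H$ meets $S$ trivially, so $h|_S$ is positive definite. Now $H|_S$ is $h$-selfadjoint, hence diagonalisable, hence the identity. Therefore $\ip\cdot\cdot$ is positive definite on $S$, and so on $S_k$ for large $k$, and so on $\C\Lambda\oplus T_0$ over all of $U$. The same argument for $1-A$ covers $T_1$.

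\emph{The holomorphic sectional curvature is constant.} Since $g$ is definite, $A$ is diagonalisable. On $U$, formula \eqref{eq:H} now reads
\[
H=1-\rho-A,
\]
and $A^2-A$ takes values in $\C\Lambda$. The parallel tensor $R_0(E)=E+\tr E$ is the curvature tensor of constant positive holomorphic sectional curvature (that of the potential $\log(1+|z|^2)$). Put $Z=R-R_0$, viewed as a $(1,1)$-form with values in $\End T$. Parts (2) and (3) of Lemma \ref{lem:basic} give $[R(E),A]=[E,A]$ and $R(\Lambda,\bar Y)=\ip\Lambda Y+\Lambda\otimes Y^\flat$. In other words,
\[
ZA=AZ,\qquad Z\Lambda=0 .
\]
Differentiating the second equation and using the Bianchi identity, we get
\[
(\nabla_\Lambda Z)W=(\nabla_WZ)\Lambda=-ZHW .
\]
Taking adjoints gives $\nabla_{\bar\Lambda}Z=-HZ=-ZH$. Thus the real vector field $\xi=\frac12(\Lambda+\bar\Lambda)$ satisfies
\[
\nabla_\xi Z=-ZH,\qquad Z\,\nabla_\xi A=(Z\Lambda)\otimes\Lambda^\flat=0,\qquad\xi(\rho)=\rho(1-\rho).
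\]
From $ZA^2=ZA$ we obtain $ZHA=-\rho ZA$ and $ZH(1-A)=(1-\rho)Z(1-A)$. Consequently
\[
\nabla_\xi\bigl((1-\rho)ZA\bigr)=0,\qquad\nabla_\xi\bigl(\rho Z(1-A)\bigr)=0,
\]
so these two tensors have constant norm along each trajectory of $\xi$ in $U$. On such a trajectory $\rho\to1$ in forward time and $\rho\to0$ in backward time, while $Z$ and $A$ are bounded on $M$. Hence both tensors vanish. So $Z=0$ on $U$, and by density on $M$. Now apply (F4).
\end{proof}

\section{Proof of the Yano-Obata conjecture (Theorem \ref{thm:main})}\label{sec:proof}

\subsection{The solutions attached to $v$ and the scheme of the proof}

Let $v$ be a non-affine c-projective vector field with flow $\phi_t$, and put $g_t=\phi_t^*g$.

The flow preserves $J$. Indeed, the coordinate accelerations of $J$-planar curves with a given velocity $u\neq0$ fill an affine plane parallel to $\mathrm{span}(u,Ju)$. So $\phi_t^*J$ maps every complex line in $(T_xM,J)$ to itself. As $n\ge2$, it is a complex scalar, hence $\pm J$, hence $J$ by continuity in $t$.

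Define hermitian endomorphisms of $T$ by
\[
A_t=e^{\psi}g_t^{-1}g,\qquad\text{where }e^{(n+1)\psi}=\det(g^{-1}g_t).
\]
These are solutions \cite{DM}. To see this, apply (F1) to $g$ and $g_t$. Contraction gives $\psi_k=\partial_k\psi$. Since $g_t$ is parallel for its own connection, we then get
$\nabla_k(e^\psi g_t^{i\bar l})=-\delta^i_k\,e^\psi\psi_mg_t^{m\bar l}$, which is \eqref{eq:main}.

By linearity, $A=\frac{\dd}{\dd t}A_t|_{t=0}$ and $A'=\frac{\dd^2}{\dd t^2}A_t|_{t=0}$ are solutions as well. The definition of $A_t$ gives $A_0=\Id$, $A_{t+\tau}=(\phi_t^*A_\tau)A_t$ and $g_t(X,\bar Y)=(\det A_t)^{-1}\ip{A_t^{-1}X}Y$. Differentiating at $t=\tau=0$, we obtain
\begin{equation}\label{eq:lie}
\Lie_vA=A'-A^2,\qquad(\Lie_vg)(X,\bar Y)=-\ip{(A+\lambda)X}Y .
\end{equation}
The function $\lambda=\tr A$ is not constant. Otherwise $A$, and with it $\Lie_vg$, would be parallel, and $v$ would be affine.

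Multiplying $g$ by a non-zero constant does not change the space of solutions. By Proposition \ref{prop:special}, it suffices to find a special solution for some such multiple of $g$. If $\Id,A,A'$ are linearly independent over $\R$, this is done in Proposition \ref{prop:three}. For the rest of this section we assume that they are dependent. Then $A'=\alpha A+\beta$ with $\alpha,\beta\in\R$, and
\[
\Lie_vA=q(A),\qquad q(s)=-s^2+\alpha s+\beta .
\]

\subsection{The eigenvalues of $A$ at critical points}

\begin{lem}\label{lem:crit}
At every critical point of $\lambda$, the endomorphism $q(A)$ is nilpotent. The roots of $q$ are real and distinct.
\end{lem}

\begin{proof}
At a critical point $\nabla A=0$, so $0=v(\tr P(A))=\tr(P'(A)q(A))$ for every polynomial $P$. Choosing $P'=q^{k-1}$ gives $\tr q(A)^k=0$ for all $k\ge1$, which proves the first claim. If the second were false, all roots of $q$ would have real part $\alpha/2$. Then $\lambda$ would equal $n\alpha/2$ at both its maximum and its minimum.
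\end{proof}

Let $r_0<r_1$ be the roots. We replace $A$ by $(A-r_0)/(r_1-r_0)$ and $v$ by $v/(r_1-r_0)$, and let $\lambda,\Lambda,H,\chi$ refer to the new $A$. Then \eqref{eq:lie} becomes
\begin{equation}\label{eq:norm}
\Lie_vA=A(1-A),\qquad(\Lie_vg)(X,\bar Y)=-\ip{(A+\lambda+c)X}Y
\end{equation}
with a constant $c$. At critical points of $\lambda$, all eigenvalues of $A$ lie in $\{0,1\}$.

\subsection{Exactly one eigenvalue is non-constant}

\begin{lem}\label{lem:divides}
Let $p$ be a point where $\lambda$ is maximal or minimal. Then $\chi_p(s)$ divides $s(s-1)\chi_x(s)$ for every $x\in M$.
\end{lem}

\begin{proof}
At $p$ the form $\ip{H\cdot}\cdot$ is semidefinite, so it induces a definite form on $T/\ker H$. The endomorphism $A(1-A)$ is hermitian, nilpotent and commutes with $H$. It therefore induces a selfadjoint nilpotent endomorphism of this definite space, which must be zero. Thus $A(1-A)H=0$ at $p$, or equivalently
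\[
s(s-1)H=(s-A)(s-1+A)H .
\]
Put $f(s)=s(s-1)\chi(s)$. Since $\Lambda(p)=0$, Lemma \ref{lem:basic}(4) shows that at $p$
\[
f(s)=s(s-1)\chi_p(s),\qquad\gr f(s)=0,\qquad\nabla\gr f(s)=-\chi_p(s)\,(s-1+A)H .
\]
So the whole $2$-jet of $f(s)$ at $p$ is divisible by $\chi_p(s)$. Divide $f(s)$ by the fixed real polynomial $\chi_p(s)$. The coefficients of the remainder are constant linear combinations of those of $\chi$, so they are Killing potentials. Their $2$-jets vanish at $p$, and hence the remainder is zero on $M$.
\end{proof}

\begin{cor}\label{cor:one}
Let $a=\min\lambda$ and $\rho=\lambda-a$. Then $\rho(M)=[0,1]$ and
\[
\chi(s)=s^{n-a-1}(s-1)^a(s-\rho),\qquad A\Lambda=\rho\Lambda,\qquad v(\rho)=\rho(1-\rho).
\]
\end{cor}

\begin{proof}
Let $b=\max\lambda$. At a minimum and at a maximum of $\lambda$, the polynomial $\chi$ equals $s^{n-a}(s-1)^a$ and $s^{n-b}(s-1)^b$ respectively. In particular $0\le a<b\le n$ are integers. By Lemma \ref{lem:divides}, every $\chi_x$ is divisible by $s^{n-a-1}$ and by $(s-1)^{b-1}$, hence by $s^{n-a-1}(s-1)^a$. The one remaining root is $\lambda-a=\rho$. At a maximum it is positive and lies in $\{0,1\}$, so it equals $1$.

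It follows that $\tr A^2=a+\rho^2$. Taking gradients and using \eqref{eq:main} gives $A\Lambda=\rho\Lambda$. Finally, $v(\rho)=\tr(A-A^2)=\rho-\rho^2$ by \eqref{eq:norm}.
\end{proof}

\subsection{The length of $\Lambda$}

\begin{lem}\label{lem:length}
There is a constant $G\ne0$ such that $\ip\Lambda\Lambda=G\rho(1-\rho)$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:one}, the set $U=\{0<\rho<1\}$ is invariant under the flow of $v$ and equals $\{\Lambda\ne0\}$. It is connected by (F3). Put $F=\ip\Lambda\Lambda=g^{-1}(\partial\rho,\bar\partial\rho)$, and define the function $G=F/(\rho(1-\rho))$ on $U$. It has no zeros, since on $U$ the vector $\Lambda$ spans the eigenspace of a simple real eigenvalue of $A$ and so is not null.

The function $G$ is bounded. Indeed, fix an auxiliary Riemannian metric, and let $C$ bound the hessian of $\rho$ in that metric. Taylor's formula along its geodesics gives $0\le\rho-t|\dd\rho|+Ct^2/2$ for all $t$. This yields Glaeser's inequality $|\dd\rho|^2\le2C\rho$. The same holds for $1-\rho$, so $|\dd\rho|^2\le4C\rho(1-\rho)$. Moreover, $|F|$ is at most a constant times $|\dd\rho|^2$.

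From \eqref{eq:norm} and $\Lie_v\dd\rho=(1-2\rho)\dd\rho$ we get
\[
v(F)=(\rho+\lambda+c)F+2(1-2\rho)F,\qquad\text{hence}\qquad v(G)=(a+c+1)G .
\]
Thus $G$ is a bounded exponential function of $t\in\R$ along each trajectory, which forces $v(G)=0$.

On the other hand, $\gr F=H\Lambda$. Since $H$ commutes with $A$, the vector $H\Lambda$ is a multiple of $\Lambda$ on $U$, and the factor $\ip{H\Lambda}\Lambda/F$ is real. So $\dd G$ is a multiple of $\dd\rho$. As $v(G)=0$ and $v(\rho)\ne0$, we conclude that $G$ is constant on $U$. Outside $U$, both sides of the claimed identity vanish.
\end{proof}

Replacing $g$ by $Gg$ divides $\ip\Lambda\Lambda$ by $G$. By Corollary \ref{cor:one} and Lemma \ref{lem:length}, $A$ is then special. This proves Theorem \ref{thm:main} when $\Id,A,A'$ are dependent.

\section{Final step of the proof: the case of three independent solutions}\label{sec:three}

The vector field plays no further role. It remains to prove

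\begin{prop}\label{prop:three}
Let $\Id,A,A'$ be linearly independent solutions, with $\lambda=\tr A$ non-constant. Then a non-zero constant multiple of $g$ admits a special solution.
\end{prop}

\subsection{The extended system}

The following system was found in \cite{FKMR}. Step 2 of the proof adapts the sectional operator approach of \cite{BKM}. Objects belonging to $A'$ carry a prime.

\begin{lem}\label{lem:ext}
Under the assumptions of Proposition \ref{prop:three}, there are a real constant $B\ne0$ and a real function $\mu$ on $M$ such that
\begin{equation}\label{eq:ext}
H=\mu-BA,\qquad\dd\mu=-B\,\dd\lambda .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the open set $M^0$ where $\Id,A,A'$ are pointwise independent is dense.}
(For hermitian endomorphisms, real and complex independence agree.) We use twice that a scalar endomorphism of rank at most one is zero. If $A$ were scalar on an open set, then $\Lambda$ would vanish there by \eqref{eq:main}, contrary to (F3). So if $M^0$ is not dense, there is a connected open set on which $A$ is nowhere scalar and $A'=\alpha A+\beta$ with smooth real functions $\alpha,\beta$. Differentiating, we get
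\[
X\otimes(\Lambda'-\alpha\Lambda)^\flat=X(\alpha)A+X(\beta).
\]
Choosing $X\ne0$ with $X(\alpha)=0$ shows that $\Lambda'=\alpha\Lambda$. The same equation then shows that $\alpha$ and $\beta$ are constant. So the solution $A'-\alpha A-\beta$ vanishes on an open set. Its holomorphic vector field $\Lambda'-\alpha\Lambda$ vanishes on $M$, so this solution is parallel, hence zero. This contradicts the assumption.

\emph{Step 2: on $M^0$ we have $H=\mu-BA$ and $H'=\mu'-BA'$ with smooth real functions $B,\mu,\mu'$.}
Lemma \ref{lem:basic}(2) says that $\ad_A\circ R=-\ad_H$. Transposing the same identity for $A'$ with respect to the trace form gives $R\circ\ad_{A'}=-\ad_{H'}$. Therefore
\begin{equation}\label{eq:ad}
\ad_H\circ\ad_{A'}=-\ad_A\circ R\circ\ad_{A'}=\ad_A\circ\ad_{H'} .
\end{equation}
Identify operators on $\End T$ with $\End T\otimes\End T$, letting $P\otimes Q$ act by $E\mapsto PEQ$. Then
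\[
\ad_P\circ\ad_Q=PQ\otimes\Id-P\otimes Q-Q\otimes P+\Id\otimes QP .
\]
Project both factors to $\End T/\C\,\Id$ and write $[P]$ for the class of $P$. Equation \eqref{eq:ad} becomes $[H][A']=[A][H']$ in the symmetric algebra of this quotient. That algebra is a polynomial ring in which $[A]$ and $[A']$ are independent linear forms. Hence $[H]=-B[A]$ and $[H']=-B[A']$ for one number $B$. The coefficients $B,\mu,\mu'$ are real and smooth because all the endomorphisms are hermitian and $\Id,A$ are independent.

\emph{Step 3: on $M^0$ we have $\dd B=0$ and $\dd\mu=-B\,\dd\lambda$.}
Put $\theta=\dd\mu+B\,\dd\lambda$ and $E=\Lambda\otimes Y^\flat$. The two identities of Lemma \ref{lem:basic}(3) read
\begin{gather}
\theta(X)W-X(B)AW=\theta(W)X-W(B)AX,\label{eq:sym}\\
R(E)=\bar Y(B)A+BE-\bar Y(\mu).\label{eq:RE}
\end{gather}
Suppose that $\dd B\ne0$ at some point. Since $[R(E),A']=[H',E]=B[E,A']$, equation \eqref{eq:RE} gives $[A,A']=0$ there. The centraliser of a non-scalar $2\times2$ matrix has dimension two, so $n\ge3$.

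Let $K=\{X:X(B)=0\}$, a hyperplane of dimension at least two. Taking independent $X,W\in K$ in \eqref{eq:sym} gives $\theta|_K=0$. Taking $W\in K$ and $X\notin K$ then shows that $A$ acts on $K$ as a scalar $\kappa$. This scalar is real, being a root of $\chi$ of multiplicity at least $n-1>n/2$. Likewise, $A'$ acts on $K$ as a real scalar $\kappa'$. But the hermitian endomorphisms vanishing on a hyperplane form a real line. So $A-\kappa$ and $A'-\kappa'$ are dependent, which is impossible on $M^0$. Thus $\dd B=0$, and \eqref{eq:sym} with independent $X,W$ gives $\theta=0$.

\emph{Step 4: $B$ is a non-zero constant.}
By Steps 2 and 3, $\dd\tr H=-(n+1)B\,\dd\lambda$ on $M^0$. By density, $\dd\tr H$ is proportional to $\dd\lambda$ on the connected set $\{\Lambda\ne0\}$, so this formula extends $B$ smoothly to that set. The extension has zero differential and is therefore constant. With $\mu=(\tr H+B\lambda)/n$, the system \eqref{eq:ext} now holds on a dense set, and hence on $M$.

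If $B=0$, then $\mu$ is constant. The hessian $\mu g$ of $\lambda$ is positive semidefinite at a minimum and negative semidefinite at a maximum, so $\mu=0$. Then $\Lambda$ is parallel and has a zero, so $\lambda$ is constant, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:three}}

As in \cite{FKMR,FR}, we arrange $(A,\Lambda,\mu)$ in a matrix and pass to a polynomial in it which is a projector. That polynomials again give solutions is immediate once the matrix is seen to be parallel, as in the tractor formalism of \cite{CEMN} and the cone construction of \cite{MM}.

Replacing $g$ by $Bg$ and $\mu$ by $\mu/B$, we may assume that $B=1$. Equip $T\oplus\C$ with the orthogonal sum of $\ip\cdot\cdot$ and the standard form on $\C$. Consider the connection $D$ and the general hermitian endomorphism $\hat A$ of this bundle given by
\[
D_{X+\bar X}=\nabla_{X+\bar X}+\begin{pmatrix}0&-X\\X^\flat&0\end{pmatrix},\qquad
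\hat A=\begin{pmatrix}A&\Lambda\\\Lambda^\flat&\mu\end{pmatrix}.
\]
Multiplying the matrices shows that $D\hat A=0$ if and only if
\begin{equation}\label{eq:parallel}
\nabla_{X+\bar X}A=X\otimes\Lambda^\flat+\Lambda\otimes X^\flat,\qquad
\nabla_{X+\bar X}\Lambda=(\mu-A)X,\qquad\gr\mu=-\Lambda .
\end{equation}
The first of these equations is \eqref{eq:main}. So Lemma \ref{lem:ext} provides a parallel hermitian $\hat A$ which is not scalar.

The real polynomials in $\hat A$ are parallel and hermitian. They form a commutative real algebra of finite dimension at least two. Such an algebra contains a non-scalar element satisfying a real quadratic equation. Indeed, either it has a non-zero element of square zero, or it is a product of copies of $\R$ and $\C$. In the latter case it equals $\C$ or contains an idempotent other than $0$ and $1$.

From now on, let $\hat A$ denote such an element and $A,\Lambda,\mu$ its entries, with $\hat A^2=\alpha\hat A+\beta$. The function $\mu$ is not constant, for otherwise \eqref{eq:parallel} gives $\Lambda=0$ and $A=\mu$, and $\hat A$ is scalar. The lower right entry of the quadratic equation is $\ip\Lambda\Lambda+\mu^2=\alpha\mu+\beta$. So $\min\mu$ and $\max\mu$ are two distinct real roots of $s^2-\alpha s-\beta$. After an affine change of $\hat A$ we may therefore assume that $\hat A^2=\hat A$, that is,
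\[
A^2+\Lambda\otimes\Lambda^\flat=A,\qquad A\Lambda=(1-\mu)\Lambda,\qquad\ip\Lambda\Lambda=\mu(1-\mu).
\]
In particular $A^2=A$ on $\Lambda^\perp$. Hence $A$ is a special solution, with $\rho=1-\mu$. This proves Proposition \ref{prop:three} and completes the proof of Theorem \ref{thm:main}.\qed

\begin{rem}
Propositions \ref{prop:special} and \ref{prop:three} also reprove the main theorem of \cite{FKMR}: if the degree of mobility is at least three and some solution is not parallel, then $(M,g,J)$ is $\C P^n$ with a multiple of the Fubini-Study metric.
\end{rem}

\end{document}
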